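\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem{exam}{Example}[section]
\newtheorem{resprob}{Research Problem}
\numberwithin{equation}{section}

\newcommand\bbR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\eset{\varnothing}

\begin{document}

\title{Allowable Graphs Without Oriented Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of permutations is a simple allowable graph if it is closed under reversal and any two of its members are joined, inside the set, by a shortest sequence of adjacent transpositions. The orders in which moving hyperplanes meet a generic point set form one. Padrol and Philippe asked whether every allowable graph is the tope graph of an oriented matroid. We show that the answer is no. There are counterexamples on $n$ letters for every $n\ge9$. They are obtained by discarding four orderings of a point set in dimension four, and no lower dimension will serve. Every isometric subgraph of a cube occurs as a convex subgraph of a counterexample. There are also arbitrarily large counterexamples that become realizable by points when any one letter is erased, so no condition on boundedly many letters at a time can single out the oriented matroids.
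\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Place $n$ points in $\bbR^d$, with no two connecting lines parallel or coincident, and list them in the order in which a moving hyperplane meets them. As the direction of motion varies we obtain a set of orderings, with two evident properties. First, the reverse of any ordering in the set is again in the set. Second, by turning the hyperplane steadily one passes from any ordering to any other through exchanges of consecutive points, no pair being exchanged twice. How much of the geometry do these two properties retain?

In the plane they are the axioms of the simple allowable sequences of Goodman and Pollack \cite{GP80,GP93}. An allowable sequence need not come from points, but it does always come from an oriented matroid \cite[\S\S1.10, 6.4]{BLSWZ}. In higher dimensions the orderings were counted by Cover \cite{Cover} and Edelman \cite{Edelman}, and the related orderings by distance were counted by Good and Tideman \cite{GT}. An axiomatic theory came only with the work of Padrol and Philippe \cite{PP}.

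Padrol and Philippe offer two generalizations of allowable sequences. A \emph{sweep oriented matroid} is an oriented matroid, on the set of pairs of letters, whose covectors are ordered partitions of the letters. An \emph{allowable graph of permutations}, or in sign-vector form a \emph{sweep acycloid}, is defined directly in terms of permutations. In the simple case, where every move is a single transposition, it is nothing more than a set of orderings with the two properties above. Every sweep oriented matroid gives an allowable graph. They found no allowable graph that does not arise in this way, and they left the existence of one as an open problem \cite[\S\S1, 7]{PP}.

For arbitrary sign vectors the corresponding question was settled long ago. Sets of sign vectors with the two properties are called acycloids, and not all of them are oriented matroids \cite[\S7]{Handa93}. Those that are have been characterized by Handa \cite{Handa90,Handa93}, da Silva \cite{daSilva}, and Knauer and Marc \cite{KM}. Permutations are more rigid than sign vectors, however. One can delete any vertex from a cube without altering the remaining distances. In the permutahedron every vertex lies on a hexagon, and deleting it destroys the only shortest path between its two neighbors there.

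We show that this rigidity is not enough: allowable graphs are strictly more general than sweep oriented matroids, already in the simple case. Our main theorem (Theorem \ref{Tmain}) produces counterexamples that contain a prescribed isometric subgraph of a cube as a convex subgraph. A special case gives counterexamples all of whose proper restrictions come from points (Corollary \ref{Cminimal}). A variant needs just nine letters and four dimensions (Theorem \ref{Tnine}), and three dimensions are too few (Proposition \ref{Pthree}). We do not determine the least possible number of letters, which lies between $5$ and $9$.

Here is the plan of the construction. We gather the points into small clusters, set far apart and in generic relative position. For a wide range of directions the clusters are then met one after another, and only the differences within clusters affect the ordering. Those differences are ours to choose. We choose them so that a certain group of orderings can be left only by exchanges that commute with one another. These exchanges supply a detour, of no extra length, around any part of the group that we care to discard. The two properties survive the discarding, but the oriented matroid does not.

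Two ingredients are old. Discarding a simplicial tope together with its negative is the degenerate stage of a mutation \cite{RS}; that operation yields an oriented matroid, and we apply it in situations where it cannot. The polynomials that make the exchanges commute are the ones that prove the neighborliness of cyclic polytopes \cite{Gale}.

\section{Orderings and oriented matroids}\label{orderings}

Let $L$ be a finite set of \emph{letters}. An \emph{ordering} is a word in which every letter appears once. The reverse of $\sigma$ is written $-\sigma$. The \emph{distance} $d(\sigma,\tau)$ is the number of pairs of letters on whose order $\sigma$ and $\tau$ disagree. Orderings at distance $1$ are \emph{neighbors}; they differ by the exchange of two consecutive letters. A \emph{geodesic} from $\sigma$ to $\tau$ is a path from one to the other consisting of $d(\sigma,\tau)$ steps between neighbors.

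\begin{defn}
A nonempty set $\cA$ of orderings is \emph{allowable} if $-\cA=\cA$ and every two members of $\cA$ are joined by a geodesic contained in $\cA$.
\end{defn}

These sets are the antipodal isometric subgraphs of the permutahedron, that is, the simple allowable graphs of \cite[\S7]{PP}. A subset of $\cA$ is \emph{convex} if it contains every geodesic in $\cA$ between two of its members. A geodesic reverses only the pairs on which its ends disagree. Hence the members of $\cA$ that put certain pairs in a prescribed order form a convex subset.

Let $E$ be the set of pairs of letters, each pair with a chosen direction. We identify an ordering with the vector in $\{+,-\}^E$ that records which directions it respects. We call $\cA$ \emph{matroidal} if it is the set of topes of an oriented matroid on $E$. Such an oriented matroid has no loops, since its topes have no zeros.

We need three standard facts about loopless oriented matroids; see \cite[Ch.~3 and \S4.1]{BLSWZ}.
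\begin{enumerate}
\item[(O1)] The restriction to $F\subseteq E$ is an oriented matroid. Its topes are the restrictions of the topes, and its circuits are the circuits whose supports lie in $F$.
\item[(O2)] A sign vector without zeros is a tope if and only if there is no circuit with which it agrees on the whole support of that circuit. The only circuits supported within the support of a circuit $C$ are $C$ and $-C$.
\item[(O3)] If $X$ is a covector and $Y$ is a tope, then $X\circ Y$, obtained by filling the zeros of $X$ from $Y$, is a tope. If covectors $X$ and $Y$ have opposite nonzero signs at $e$, then some covector vanishes at $e$ and agrees with $X\circ Y$ at every element where $X$ and $Y$ do not have opposite nonzero signs.
\end{enumerate}

It is convenient to regard points as linear forms on the space $V$ of directions. Thus a \emph{configuration} is a family $f=(f_a)_{a\in L}$ of linear forms on $V$, and its \emph{dimension} is $\dim V$, always at least $2$. It is \emph{generic} if the differences $f_a-f_b$, one for each unordered pair of letters, are nonzero and no two of them are proportional. A vector $v\in V$ at which the numbers $f_a(v)$ are distinct \emph{induces} the ordering that lists the letters by increasing $f_a(v)$. We write $\cS(f)$ for the set of induced orderings. They correspond to the regions of the arrangement of hyperplanes $f_a=f_b$, so $\cS(f)$ is matroidal.

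\begin{lem}\label{Lsweep}
If $f$ is generic, then $\cS(f)$ is allowable.
\end{lem}

\begin{proof}
If $v$ induces $\sigma$, then $-v$ induces $-\sigma$. Let $v$ and $w$ induce $\sigma$ and $\tau$. The hyperplanes $f_a=f_b$ are distinct, so after moving $v$ and $w$ slightly we may assume that no point of the segment $[v,w]$ lies on two of them. The segment crosses once each hyperplane that separates its ends, and it crosses no other. The orderings induced along it therefore form a geodesic.
\end{proof}

\section{Excision}\label{excision}

Call a subset $H$ of the cube $\{+,-\}^m$ \emph{isometric} if any two of its members are joined within $H$ by a shortest path of the cube. The empty set is isometric. We permit $m=0$, in which case the cube has one vertex.

\begin{thm}\label{Tmain}
Let $m\ge0$ and $k\ge m+6$. There is a generic configuration $f$ of $2m+2k$ points, in dimension $m+5$, with the following property. For each isometric proper subset $H$ of $\{+,-\}^m$ there is a set $\cR$ of $2^m-|H|$ members of $\cS(f)$ such that
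\[
\cA_H=\cS(f)\setminus(\cR\cup-\cR)
\]
is allowable, is not matroidal, and has a convex subset whose graph is isomorphic to that of $H$.
\end{thm}

We begin with two general lemmas, which will be used again in Section \ref{nine}. The first places the clusters.

\begin{lem}\label{Lcluster}
Let $t$ be a linear form on $V$ and let $K$ be a bounded subset of $\{v: t(v)=1\}$. Let $B_1,\dots,B_s$ be finite sets of linear forms. Consider the differences $g-g'$, one for each $i$ and each unordered pair of distinct $g,g'\in B_i$, and suppose that no two of them are proportional. Then there are linear forms $c_1,\dots,c_s$ such that
\begin{enumerate}
\item[(a)] the configuration of all forms $c_i+g$, for $1\le i\le s$ and $g\in B_i$, is generic, and
\item[(b)] $c_i+g<c_j+h$ on $K$ whenever $i<j$, $g\in B_i$, and $h\in B_j$.
\end{enumerate}
\end{lem}

We call the letters that belong to $B_i$ the $i$th \emph{cluster}. By (b), an ordering induced by a point of $K$ lists the clusters one after another.

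\begin{proof}
Since $K$ is bounded, the choice $c_i=iMt$ with $M$ large satisfies (b) with a margin of at least $1$. Hence (b) holds on a nonempty open set of tuples $(c_1,\dots,c_s)$.

For two given pairs of letters, the tuples that make the corresponding differences linearly dependent form an algebraic set. It suffices to show that each such set is proper, because finitely many proper algebraic sets cannot cover an open set. There are four cases.

If each pair lies within a cluster, the differences are independent by hypothesis. If just one does, its difference is a fixed nonzero form, while the other difference can be given any value. If the two pairs join different pairs of clusters, both differences can be prescribed at will.

Finally, suppose that both pairs join cluster $i$ to cluster $j$. The differences are $c_i-c_j+g-h$ and $c_i-c_j+g'-h'$, with $(g,h)\ne(g',h')$. They differ by the fixed form $(g-g')-(h-h')$, which is nonzero by the hypothesis on the $B_i$. The first difference can be given any value, and any value outside the span of that fixed form makes the two independent.
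\end{proof}

The second lemma reduces allowability to a local question.

\begin{lem}\label{Lexcise}
Let $\cS$ be allowable and let $\cR\subsetneq\cN\subseteq\cS$, where $\cN\cap-\cN=\eset$. Let $\partial\cR$ be the set of members of $\cS\setminus\cR$ that have a neighbor in $\cR$. Suppose that any two members of $\partial\cR$, equal or not, are joined by a geodesic contained in $\cN\setminus\cR$. Then $\cS\setminus(\cR\cup-\cR)$ is allowable and contains $\cN\setminus\cR$.
\end{lem}

\begin{proof}
The set is closed under reversal. It contains the nonempty set $\cN\setminus\cR$ because $\cN$ is disjoint from $-\cR$.

Join two of its members by a geodesic in $\cS$. If this geodesic meets $\cR$, consider the term just before its first visit to $\cR$ and the term just after its last visit. Both lie in $\partial\cR$. Replace the portion between them by a geodesic in $\cN\setminus\cR$. The length does not change, and the result avoids $\cR$.

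Now remove the visits to $-\cR$ in the same way. The portion inserted this time lies in $-(\cN\setminus\cR)$. That set is disjoint from $\cN$, so no visit to $\cR$ is reintroduced.
\end{proof}

We turn to the configuration of the theorem. Let $V$ be the space of real polynomials $p(z)$ of degree at most $m+4$. Define linear forms on $V$ by
\begin{align*}
x_i(p)&=\text{the coefficient of } z^{i+4} \text{ in } p &&(1\le i\le m),\\
y_j(p)&=p(j) &&(1\le j\le k),
\end{align*}
and put $t=y_1+\dots+y_k$. No two of the forms $x_i$ and $y_j$ are proportional.

\begin{lem}\label{Lwitness}
Let $T\in\{+,-\}^m$ and let $U\subseteq\{1,\dots,k\}$ have at most two elements. There is $p_{T,U}\in V$ with $t(p_{T,U})=1$ at which $x_i$ has sign $T_i$ for every $i$, while $y_j$ is negative for $j\in U$ and positive for $j\notin U$.
\end{lem}

\begin{proof}
For $0<\varepsilon<1$ let
\[
q(z)=\prod_{u\in U}\big((z-u)^2-\varepsilon\big).
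\]
At an integer outside $U$ every factor is positive, and at an element of $U$ exactly one factor is negative. Thus the numbers $y_j(q)$ have the required signs. At $\varepsilon=0$ we would have $t(q)>0$, so $t(q)>0$ for small $\varepsilon$.

Since $\deg q\le4$, every $x_i(q)$ is zero. Add to $q$ a small positive multiple of $\sum_i T_iz^{i+4}$. This gives the $x_i$ the required signs and disturbs none of the other inequalities. Then rescale so that $t=1$.
\end{proof}

The set
\[
P=\{p\in V: t(p)=1 \text{ and } y_j(p)\ge0 \text{ for all } j\}
\]
is bounded, because the values $p(1),\dots,p(k)$ lie in $[0,1]$ and determine $p$. Let $K$ consist of $P$ and the finitely many points $p_{T,U}$. Apply Lemma \ref{Lcluster} to the $m+k$ sets
\[
\{0,x_1\},\ \dots,\ \{0,x_m\},\ \{0,y_1\},\ \dots,\ \{0,y_k\},
\]
and let $f$ be the resulting configuration. It does not depend on $H$.

Each cluster consists of one pair of letters. We call these the \emph{$x$-pairs} and the \emph{$y$-pairs}. We direct them so that, in the ordering induced by $p$, their signs are those of $x_i(p)$ and $y_j(p)$. Let $\sigma(T,U)$ be the ordering that lists the clusters in turn, gives the $x$-pairs the signs $T$, and makes the $j$th $y$-pair negative exactly when $j\in U$. The distance between $\sigma(T,U)$ and $\sigma(T',U')$ is the number of coordinates in which $T$ and $T'$ differ, plus the size of the symmetric difference of $U$ and $U'$. For $|U|\le2$ the point $p_{T,U}$ induces $\sigma(T,U)$, so
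\[
\cN=\{\sigma(T,U): T\in\{+,-\}^m,\ |U|\le2\}\subseteq\cS(f).
\]
Every member of $\cN$ begins with the first cluster, and so $\cN\cap-\cN=\eset$.

The next lemma says that the orderings $\sigma(T,\eset)$ are fenced in by the $y$-pairs.

\begin{lem}\label{Lfence}
\textup{(a)} A member of $\cS(f)$ in which all $y$-pairs are positive equals $\sigma(T,\eset)$ for some $T$.

\textup{(b)} Every neighbor of $\sigma(T,\eset)$ in $\cS(f)$ has the form $\sigma(T',\eset)$ or $\sigma(T,\{j\})$.
\end{lem}

\begin{proof}
For (a), let $p$ induce the ordering. All $y_j(p)$ are positive, so $t(p)>0$ and we may rescale to make $t(p)=1$. Then $p\in P\subseteq K$, and the clusters appear in turn by Lemma \ref{Lcluster}(b).

For (b), a neighbor differs from $\sigma(T,\eset)$ on one pair. If that is the $j$th $y$-pair, the neighbor is $\sigma(T,\{j\})$. If it is not a $y$-pair, part (a) applies.
\end{proof}

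\begin{proof}[Proof of Theorem \ref{Tmain}]
Let $\cR=\{\sigma(T,\eset): T\notin H\}$.

To see that $\cA_H$ is allowable we verify the hypothesis of Lemma \ref{Lexcise}. By Lemma \ref{Lfence}(b), two members of $\partial\cR$ have the form $\sigma(T,U)$ and $\sigma(T',U')$ with $|U|,|U'|\le1$.

If $U=U'=\eset$, then $T,T'\in H$, and a shortest path in $H$ gives a geodesic in $\cN\setminus\cR$. Otherwise $U\cup U'$ has one or two elements. Pass from $\sigma(T,U)$ to $\sigma(T,U\cup U')$, which takes at most one step. Change $T$ into $T'$ one coordinate at a time. Then pass from $\sigma(T',U\cup U')$ to $\sigma(T',U')$, again in at most one step. No pair is reversed twice, so this is a geodesic. It lies in $\cN$. Its interior terms have a nonempty second argument, so it avoids $\cR$. Thus $\cA_H$ is allowable and contains $\cN\setminus\cR$.

The members of $\cA_H$ that list the clusters in turn and have all $y$-pairs positive form a convex subset. They are the $\sigma(T,\eset)$ with $T\in H$, and their graph is that of $H$.

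Suppose now that $\cA_H$ is the tope set of an oriented matroid. Choose $T\notin H$. Let $F$ be the set of $x$-pairs and $y$-pairs, and let $X$ be the restriction of $\sigma(T,\eset)$ to $F$. By Lemma \ref{Lfence}(a), the only member of $\cS(f)$ that restricts to $X$ is $\sigma(T,\eset)$, and it has been discarded. By (O1) and (O2) there is a circuit $C$, supported in $F$, that agrees with $X$ on its support.

For each $j$ the tope $\sigma(T,\{j\})$ differs from $X$, within $F$, only on the $j$th $y$-pair. By (O2) it cannot agree with $C$ on the whole support of $C$. Hence that support contains all $k$ of the $y$-pairs, and $C$ is positive on each of them.

Let $Y$ be a sign vector without zeros on the support of $C$ whose signs on the $y$-pairs alternate. Then $Y\ne\pm C$. By (O1) and (O2), $Y$ is the restriction of a tope. That tope belongs to $\cS(f)$, so it is induced by some $p\in V$. The values $p(1),\dots,p(k)$ alternate in sign, and therefore $p$ has at least $k-1\ge m+5$ zeros. But $p$ is nonzero and has degree at most $m+4$. This contradiction completes the proof.
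\end{proof}

\section{Large holes and small}\label{holes}

\subsection{Arbitrary convex subgraphs}

A finite graph that embeds isometrically in a cube is called a \emph{partial cube}. The convex subgraphs of tope graphs of oriented matroids are partial cubes of a special kind: they avoid an infinite list of minors found by Knauer and Marc \cite{KM}. No restriction of that sort holds for allowable graphs.

\begin{cor}\label{Cuniversal}
A finite nonempty graph is isomorphic to a convex subgraph of a simple allowable graph if and only if it is a partial cube. If it embeds isometrically as a proper subgraph of the $m$-cube, then $4m+12$ letters suffice.
\end{cor}

\begin{proof}
A convex subset of an allowable set is isometric in $\{+,-\}^E$. Conversely, every partial cube is an isometric proper subgraph of some cube. Apply Theorem \ref{Tmain} with $k=m+6$.
\end{proof}

In particular, the graph of every acycloid, whether an oriented matroid or not, occurs as a convex subgraph of a sweep acycloid.

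\begin{exam}\label{Xmany}
Counterexamples are plentiful. For $m\ge1$, regard the vertices of the $m$-cube as subsets of an $m$-set. Let $H$ contain all subsets with fewer than $\lfloor m/2\rfloor$ elements, together with any collection of subsets having exactly $\lfloor m/2\rfloor$ elements. Then $H$ is closed under taking subsets. It is isometric, since two members can be joined through their intersection. Different choices of $H$ give different sets $\cA_H$. Thus the orderings of one configuration of $4m+12$ points contain at least
\[
2^{\binom{m}{\lfloor m/2\rfloor}}
\]
allowable subsets that are not matroidal.
\end{exam}

\subsection{One missing ordering}

The \emph{restriction} of a set of orderings to $L'\subseteq L$ is obtained by erasing the other letters from every member. Every region of a subarrangement contains a region of the whole arrangement. Hence the restriction of $\cS(f)$ is the set of orderings induced by the subconfiguration on $L'$.

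One might hope to recognize the matroidal sets by adding to the definition of allowability some axioms that each involve a bounded number of letters. The case $m=0$ of the theorem rules this out.

\begin{cor}\label{Cminimal}
For every even $n\ge12$ there is an allowable set of orderings of $n$ letters that is not matroidal, although each of its proper restrictions is the set of all orderings induced by a generic configuration in dimension $5$.
\end{cor}

\begin{proof}
Take $m=0$, $k=n/2$, and $H=\eset$ in Theorem \ref{Tmain}. We omit the empty vector $T$ from the notation. Then $\cA_H$ is obtained from $\cS(f)$ by discarding only $\sigma(\eset)$ and its reverse.

Let $a$ be any letter, say in the $j$th cluster. Erasing $a$ from $\sigma(\eset)$ gives the same word as erasing it from $\sigma(\{j\})$, which belongs to $\cA_H$. The same is true of their reverses. Hence $\cA_H$ and $\cS(f)$ have the same restriction to $L\setminus\{a\}$, and therefore to every subset of it.
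\end{proof}

\section{Nine letters}\label{nine}

Theorem \ref{Tmain} requires at least twelve letters and five dimensions. Both numbers can be lowered by discarding two tetrahedral regions that touch at a vertex.

\begin{thm}\label{Tnine}
For every $n\ge9$ there is a generic configuration $f$ of $n$ points in dimension $4$ such that discarding four suitable members of $\cS(f)$ leaves an allowable set that is not matroidal.
\end{thm}

\begin{proof}
First let $n=9$. Let $x,y,z,t$ be coordinates on $V=\bbR^4$, and put $s=x+y+z$. Apply Lemma \ref{Lcluster} with $K=[-4,4]^3\times\{1\}$ to
\[
\{0,\,x\},\qquad\{0,\,y\},\qquad\{0,\,z\},\qquad\{0,\ t-s,\ 2t\}.
\]
The differences within these sets are $x$, $y$, $z$, $t-s$, $t+s$, and $2t$, and no two are proportional. Number the letters $1,\dots,9$ in the order displayed.

An ordering induced by a point of $K$ lists the clusters in turn. The orders of the pairs $12$, $34$, $56$ are given by the signs of $x$, $y$, $z$. The last cluster appears as $879$ if $s>1$, as $789$ if $|s|<1$, and as $798$ if $s<-1$. In these three cases we write the ordering as $(T;1)$, $(T;0)$, and $(T;-1)$ respectively, where $T$ is the vector of signs of $(x,y,z)$. The distance from $(T;a)$ to $(T';b)$ is $|a-b|$ plus the number of coordinates in which $T$ and $T'$ differ.

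Points of $K$ induce $(T;0)$ for all $T$; take $x,y,z$ small. They induce $(T;1)$ for all $T\ne{-}{-}{-}$; give the positive coordinates the value $3$ and the negative ones the value $-\frac12$. By symmetry they induce $(T;-1)$ for all $T\ne{+}{+}{+}$. Let $\cN$ be the set of these $22$ orderings, and let $\cR$ consist of
\[
\alpha=({+}{+}{+};0)=123456789
\quad\text{and}\quad
\beta=({-}{-}{-};0)=214365789 .
\]
Clearly $\cN\cap-\cN=\eset$.

A vector with $x,y,z>0$ and $t>s$ is a positive multiple of a point of $K$ with $|s|<1$. So $\alpha$ is the only member of $\cS(f)$ that agrees with $\alpha$ on the four pairs $12$, $34$, $56$, $78$. Every neighbor of $\alpha$ in $\cS(f)$ therefore reverses one of those pairs. In the same way every neighbor of $\beta$ reverses one of $12$, $34$, $56$, $89$. It follows that $\partial\cR$ consists of the six orderings $(T;0)$ with $T$ not constant, together with
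\[
\alpha'=({+}{+}{+};1)\quad\text{and}\quad\beta'=({-}{-}{-};-1).
\]

The six orderings form a hexagon, which is isometric in the $3$-cube. To go from $\alpha'$ to a vertex $(T;0)$ of the hexagon, change plus signs to minus signs until $(T;1)$ is reached, and then step to $(T;0)$. The ordering $\beta'$ is treated symmetrically. Finally,
\[
\alpha',\quad({+}{+}{-};1),\quad({+}{+}{-};0),\quad({+}{+}{-};-1),\quad({+}{-}{-};-1),\quad\beta'
\]
is a geodesic. All these geodesics lie in $\cN\setminus\cR$. By Lemma \ref{Lexcise}, the set $\cA=\cS(f)\setminus\{\pm\alpha,\pm\beta\}$ is allowable and contains $\cN\setminus\cR$.

Suppose $\cA$ is matroidal. Write $[u,v,w]$ for the sign vector that has entries $u,v,w$ on the pairs $12$, $34$, $56$ and agrees with $\alpha$ elsewhere. Thus $\alpha=[+,+,+]$ and $\beta=[-,-,-]$, and the other six such vectors without zeros are topes.

Apply (O3) to the topes $[+,+,-]$ and $[-,+,-]$ to see that $[0,+,-]$ is a covector. Likewise $[0,-,+]$ is a covector. Apply (O3) to these two at the pair $34$. We obtain a covector $Z=[0,0,w]$ for some $w\in\{+,-,0\}$. If $w\ne-$, then $Z\circ\alpha'=\alpha$. If $w=-$, then $Z\circ\beta'=\beta$. In either case a discarded ordering is a tope, which is a contradiction.

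For $n>9$, append $n-9$ clusters of one letter each when applying Lemma \ref{Lcluster}. The additional letters stand at the end of every member of $\cN$, in a fixed order, and the argument is unchanged.
\end{proof}

Dimension four is the least in which discarding orderings can succeed. This follows from a theorem of Fukuda and Handa \cite{FH}: a graph is the tope graph of an oriented matroid of rank at most $3$ if and only if it is a planar, antipodal partial cube.

\begin{prop}\label{Pthree}
If $f$ is a generic configuration in dimension at most $3$, then every allowable subset of $\cS(f)$ is matroidal. In particular, every allowable set of orderings of at most four letters is matroidal.
\end{prop}

\begin{proof}
The graph of $\cS(f)$ is the adjacency graph of the regions of an arrangement of great circles on the $2$-sphere, or of points on a circle. So it is planar. The graph of an allowable subset $\cA$ is therefore a planar, antipodal partial cube, and hence a tope graph by the theorem just quoted.

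An isometric embedding of a partial cube in which no coordinate is constant is unique up to permuting coordinates and reversing their signs \cite{Winkler}. No coordinate is constant on $\cA$, since $-\cA=\cA$. Thus $\cA$ itself is a set of topes.

For the last statement, the vertices of a simplex with at most four vertices induce all orderings of their letters.
\end{proof}

\section{Further research}\label{further}

Theorem \ref{Tnine} and Proposition \ref{Pthree} leave a gap.

\begin{resprob}
Is there a simple allowable graph on $5$, $6$, $7$, or $8$ letters that is not the tope graph of an oriented matroid? Does the least number of letters change if, as in \cite{PP}, a move may reverse several substrings at once?
\end{resprob}

Each of our examples was carved out of the orderings of a point set, and we do not know how much room is needed for that in general.

\begin{resprob}
Define the \emph{rank} of an allowable set to be the largest number of pairs of letters on which it takes all possible sign patterns. Is there a function $\rho$ such that every allowable set of rank $r$ is contained in a matroidal set of orderings of rank at most $\rho(r)$?
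\end{resprob}

Example \ref{Xmany} shows that the counterexamples are numerous, but it does not compare their number with the number of oriented matroids.

\begin{resprob}
Does the proportion of matroidal sets among the allowable sets of orderings of $n$ letters tend to zero as $n\to\infty$?
\end{resprob}

\end{document}
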